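\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Cobham's theorem with parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cobham's theorem; automata with advice; scalar multiplication; Ostrowski numeration}
\subjclass[2020]{11B85, 03C64, 68Q45}

\begin{document}

\begin{abstract}
Let $\alpha$ and $\beta$ be real quadratic irrationals that generate different fields. Hieronymi, Manthe and Schulz proved that a set definable without parameters in both $(\R,<,+,\Z,x\mapsto\alpha x)$ and $(\R,<,+,\Z,x\mapsto\beta x)$ is definable in $(\R,<,+,\Z)$, and they asked whether this remains true with parameters. We show that it does for bounded sets in every dimension, and that it fails for sets of integers. A set of integers definable in both structures is nevertheless periodic apart from polylogarithmically many breaks, and a power of the logarithm is needed. The result for bounded sets comes from a Cobham--Semenov theorem for B\"uchi automata with arbitrary advice. That theorem also covers coprime integer bases and the Ostrowski numerations of badly approximable numbers.
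\end{abstract}

\maketitle

\section{Introduction}

A set of real vectors is \emph{$k$-recognizable} if the base-$k$ expansions of its elements are accepted by a B\"uchi automaton. The sets definable without parameters in $(\R,<,+,\Z)$ are recognizable in every base. The theorems of Cobham \cite{Cobham} and Semenov \cite{Semenov} say that no other set of integer vectors is recognizable in two multiplicatively independent bases. Boigelot, Brusten, Bruy\`ere and Leroux \cite{BBB,BBL} obtained the same conclusion for real vectors, when the two bases have different sets of prime factors. Versions for compact sets are due to Adamczewski and Bell \cite{AB} and to Charlier, Leroy and Rigo \cite{CLR}.

Real numerations also govern the structures
\[\mathcal R_\alpha=(\R,<,+,\Z,x\mapsto\alpha x).\]
Hieronymi \cite{H16,H19} used Ostrowski expansions to prove that $\mathcal R_\alpha$ has a decidable theory when $\alpha$ is quadratic. Hieronymi, Manthe and Schulz \cite[Theorem A]{HMS} then proved a Cobham theorem for these structures: if $\alpha$ and $\beta$ are quadratic and $\Q(\alpha)\ne\Q(\beta)$, then a set definable without parameters in both $\mathcal R_\alpha$ and $\mathcal R_\beta$ is definable in $(\R,<,+,\Z)$. They left open whether the same holds for definability with parameters.

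A parameter gives the automaton an arbitrary infinite word, its \emph{advice}, to read alongside the input. This removes two standard tools. Loops of the automaton can no longer be pumped, and a nonempty definable set need not contain a point with an eventually periodic expansion. We answer the question, and find that the answer depends on whether the set is bounded. For a subfield $F$ of $\R$, call a set \emph{$F$-semilinear} if it is a finite Boolean combination of half-spaces $\sum\mu_ix_i<c$ with $\mu_i\in F$ and $c\in\R$. The $\Q$-semilinear sets are those definable with parameters in $(\R,<,+)$.

\begin{theorem}\label{thm:main}
Let $\alpha$ and $\beta$ be real quadratic irrationals with $\Q(\alpha)\neq\Q(\beta)$. Call a set \emph{common} if it is definable with parameters in both $\mathcal R_\alpha$ and $\mathcal R_\beta$.
\begin{enumerate}
\item A bounded subset of $\R^d$ is common if and only if it is $\Q$-semilinear.
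\item A subset of $\R^d$ is common if and only if it is a finite union of sets $Z+Y$, where $Z\subseteq\Z^d$ is common and $Y\subseteq[0,1)^d$ is $\Q$-semilinear.
\item If $X\subseteq\Z$ is common, then there are an integer $p\ge1$ and a constant $\kappa$ such that $X\mathbin{\triangle}(X-p)$ has $O((\log N)^\kappa)$ elements in every interval of length $N\geq 2$.
\item There is a common set $S\subseteq\N$ such that, for every integer $p\ge1$, the set $S\mathbin{\triangle}(S-p)$ has $\Omega((\log N)^{1/2})$ elements in $[0,N]$. This set is not definable with parameters in $(\R,<,+,\Z)$.
\end{enumerate}
\end{theorem}

Part (1) is an instance of a theorem that needs no algebraic structure. We work with expansions $\sum u_i\theta_i$ along a sequence $\theta=(\theta_i)$ that decays geometrically and satisfies a separation condition (Definition~\ref{def:num}). Integer bases, Pisot bases and the Ostrowski numerations of badly approximable numbers are all of this kind.

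\begin{theorem}\label{thm:advice}
Let $\theta$ and $\eta$ be numerations, whose terms generate the additive groups $\Gamma$ and $\Delta$ respectively. Suppose that $\Gamma\cap\Delta$ is discrete. Then every bounded subset of $\R^d$ that is recognizable with advice in both $\theta$ and $\eta$ is $F$-semilinear, where $F=\Q(\Gamma)\cap\Q(\Delta)$.
\end{theorem}

The automata are not assumed to be weak, and the two advice words need not be related. For integer bases the hypothesis says that the bases are coprime, and it cannot be weakened (Corollary~\ref{cor:bases}). For two Pisot bases whose fields meet in $\Q$, one of them a unit, Theorem~\ref{thm:advice} extends \cite[Theorem B]{HMS} to automata with advice.

From Krebs's proof of Cobham's theorem \cite{Krebs} we take the idea of using redundant digits, and of obtaining a local period from two places that neither automaton can tell apart. This step uses a single scale, so advice does not affect it. Section~\ref{sec:prelim} contains the background on automata and numerations, and Section~\ref{sec:periods} produces the local periods. The main difficulty is that the periods of a set of reals may form a dense group. In Section~\ref{sec:groups} we show that a multiple of any recognizable dense proper subgroup lies in $\Gamma$. Section~\ref{sec:main} proves both theorems, with o-minimality providing the passage to higher dimensions.

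\section{Preliminaries}\label{sec:prelim}

We write $\|x\|$ for the distance from $x$ to the nearest integer.

\subsection{Automata with advice}

A set $L$ of infinite words over a finite alphabet is \emph{regular with advice} if there are a B\"uchi automaton $\mathcal A$ and an infinite word $w$ such that $u\in L$ exactly when $\mathcal A$ accepts $(u_1,w_1)(u_2,w_2)\cdots$; see \cite{KRSZ}. By B\"uchi's theorem \cite{Buchi}, these are the sets definable with set parameters in the monadic second-order logic of $(\N,<)$. In particular they are closed under Boolean operations and projections.

Fix $\mathcal A$ and $w$, and consider a block of letters placed on an interval of positions. Its \emph{type} records, for each pair of states, whether some run on this interval joins them, and whether some such run visits an accepting state. The number of types is bounded in terms of $\mathcal A$ alone. We shall repeatedly use the following standard observation.

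\begin{quote}
If any family of disjoint blocks in a word of $L$ is replaced by blocks of the same types, on the same positions, then the resulting word is in $L$.
\end{quote}

\subsection{Real numerations}

Given positive reals $\theta=(\theta_i)_{i\ge1}$, put
\[\Lambda_n^M=\Bigl\{\sum_{i\le n}u_i\theta_i:\ u_i\in\Z,\ |u_i|\le M\Bigr\}.\]

\begin{definition}\label{def:num}
The sequence $\theta$ is a \emph{numeration} if
\begin{enumerate}
\item[(N1)] there is an integer $K$ with $\theta_i\le K\theta_{i+1}$ and $\sum_{j>i}\theta_j\le K\theta_i$ for all $i$;
\item[(N2)] for each $M$ there is $c>0$ such that, for all $n$, the nonzero elements of $\Lambda_n^M$ have absolute value at least $c\theta_n$.
\end{enumerate}
\end{definition}

By (N1), the tails $\sum_{j>i}\theta_j$ shrink by a factor of at least $1+1/K$ at each step. Hence $\theta_{n+\ell}/\theta_n\to0$ as $\ell\to\infty$, uniformly in $n$. If $M\ge K$ and $|y|\le M\theta_{n+1}$, the greedy algorithm writes $y=\sum_{i>n}u_i\theta_i$ with digits $|u_i|\le M$ that have the sign of $y$.

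If $\lambda>1$ is a Pisot number, possibly an integer, then $(\lambda^{-i})$ is a numeration which generates $\Z[1/\lambda]$. Here (N2) is Garsia's separation lemma \cite[Lemma 1.51]{Garsia}. If $\alpha$ is badly approximable with convergents $p_i/q_i$, then $\theta_i=|q_i\alpha-p_i|$ defines the \emph{Ostrowski numeration}, which generates $\Z+\Z\alpha$. Condition (N1) holds because the partial quotients are bounded. Condition (N2) holds because the elements of $\Lambda_n^M$ have the form $q\alpha-p$ with $|q|=O(Mq_n)$.

A bounded set $X\subseteq\R^d$ is \emph{recognizable with advice in $\theta$}, or just \emph{$\theta$-recognizable}, if it is the set of values $\sum u_i\theta_i$ of a language that is regular with advice, over a finite alphabet of digits $u_i\in\Z^d$. The next lemma shows that the choice of digits and of expansions is immaterial.

\begin{lemma}\label{lem:closure}
If $X$ is $\theta$-recognizable, then for every $M$ the set of all expansions of elements of $X$ with digits bounded by $M$ is regular with advice. The $\theta$-recognizable sets include the bounded $\Q$-semilinear sets, and they are closed under unions, differences, products, permutations of coordinates and projections.
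\end{lemma}

\begin{proof}
A word with digits bounded by $M$ has value $0$ if and only if its $n$-th partial sum lies in
\[F_n=\Lambda_n^M\cap[-KM\theta_n,KM\theta_n]\]
for every $n$. By (N2), the cardinality of $F_n$ is bounded. Number the elements of each $F_n$, and let the $n$-th letter of the advice be the transition table from $F_{n-1}$ to $F_n$. This shows that the words of value $0$ are regular with advice. The same then holds for every homogeneous linear equation with integer coefficients between the values of several words, and in particular for equality of values. Real constants can be supplied as advice, and a number is nonnegative exactly when it has an expansion with nonnegative digits. All the assertions now follow from the closure properties of regularity with advice.
\end{proof}

Thus a bounded set is $\theta$-recognizable as soon as it is defined from $\theta$-recognizable sets, $<$, $+$ and real constants by a first-order formula with bounded quantifiers.

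An \emph{$r$-grid} is a subset of $\R$ that meets every interval $[x-r,x+r]$. We say that $X\subseteq\R^d$ has \emph{at most $C$ patches} on an $r$-grid $G$ if the sets
\[(X-t)\cap[-4r,4r]^d,\qquad t\in G^d,\]
take at most $C$ values.

\begin{lemma}\label{lem:patches}
Let $X\subseteq\R^d$ be $\theta$-recognizable, and let $\Gamma$ be the group generated by $\theta$. There is $C$ such that, for every $0<r\le\theta_1$, the set $X$ has at most $C$ patches on some $r$-grid contained in $\Gamma$.
\end{lemma}

\begin{proof}
Let $X\subseteq[-R,R]^d$, fix $M\ge\max(4K^2,R/\theta_1+6)$, and take an automaton with advice for the expansions of elements of $X$ with digits bounded by $M$. Let $n$ be the first index with $\theta_n\le r$, so that $r\le K^2\theta_{n+1}$. Truncating greedy expansions shows that
\[G=\Lambda_n^M\cup\{t\in\theta_n\Z:|t|>R+4\theta_1\}\]
is an $r$-grid. The patch at $t\in G^d$ is empty unless $t\in(\Lambda_n^M)^d$. In that case choose an expansion of $t$ on the positions $i\le n$. Every $y\in[-4r,4r]^d$ has an expansion on the positions $i>n$, and the two concatenate to an expansion of $t+y$. So the patch at $t$ is determined by the set of states reached after reading the expansion of $t$.
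\end{proof}

\subsection{Definability and recognizability}

Let $\alpha$ be a real quadratic irrational, and let $\lambda>1$ be a unit of norm $1$ in $\Q(\alpha)$. The correspondence between definability in $\mathcal R_\alpha$ and automata is due to \cite{H16,H19,HMS}. We include the short argument for the direction that we need.

\begin{lemma}\label{lem:definable}
Let $X$ be definable with parameters in $\mathcal R_\alpha$.
\begin{enumerate}
\item If $X$ is bounded, then it is $(\lambda^{-i})$-recognizable.
\item If $X\subseteq\Z$, then there is $C$ such that, for all sufficiently large $r$, the set $X$ has at most $C$ patches on an $r$-grid consisting of integers $h$ with $\|h\lambda\|\le C/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $M\ge4(\lambda+1)^2$. Represent real numbers as $\sum_{i\in\Z}x_i\lambda^i$, where $|x_i|\le M$ and $x_i=0$ for large $i$. Fold each representation into the word $(x_n,x_{-n})_{n\ge0}$. We claim that the folded representations of the elements of $X$ are regular with advice. The parameters are supplied as advice, so it is enough to treat the basic relations of $\mathcal R_\alpha$.

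For $\theta_i=\lambda^{-i}$, the sets $F_n/\theta_n$ in the proof of Lemma~\ref{lem:closure} increase with $n$ and have bounded cardinality. Their union is therefore finite, and the words of value $0$ are accepted without advice. It follows that integer linear equations between represented numbers and their shifts are monadic second-order definable in $(\Z,<)$, and so in $(\N,<)$ after folding. This covers addition, and also multiplication by $\alpha\in\Q+\Q\lambda$. The order is expressed using nonnegative digits. Finally, $T_i=\lambda^i+\lambda^{-i}$ is an integer for $i\ge1$, so
\[\sum_{i\in\Z}x_i\lambda^i\equiv\sum_{i\ge1}(x_{-i}-x_i)\lambda^{-i}\pmod\Z.\]
The right-hand side is bounded, so membership in $\Z$ is a finite disjunction of equations. This proves the claim. For (1), take $M$ large and restrict to the representations supported on $i<0$.

For (2), put $T_0=1$ and choose $n$ with $T_{n+1}\le r<T_{n+2}$. Let $G$ be the set of finite sums $h=\sum_{i>n}h_iT_i$ with $|h_i|\le M$. It is an $r$-grid by the greedy algorithm. We have $\|h\lambda\|=O(1/r)$ because $\lambda T_i=T_{i+1}+O(\lambda^{-i})$. Each integer $m$ with $|m|\le4r$ is a sum $\sum_{0\le i\le n}m_iT_i$ with $|m_i|\le M$, and these digits followed by those of $h$ give a folded representation of $m+h$. So the patch at $h$ is determined by the set of states from which the digits of $h$ are accepted, starting at position $n+1$.
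\end{proof}

\section{Local periods}\label{sec:periods}

In this section $X$ is an arbitrary subset of $\R$, $C$ is a positive integer, and $H=3C+10$. We say that $X$ is \emph{$r$-periodic at $x$} if it agrees on $[x-r,x+r]$ with a subset of $\R$ that has a period in $(0,r/H]$. The first lemma shows that two grids create such periods unless they have a difference in common. The second locates the period.

\begin{lemma}\label{lem:period}
Suppose that $X$ has at most $C$ patches on each of two $r$-grids $G$ and $G'$. Let $x_1,\dots,x_k$ be real numbers with $k>4HC^2$. Then either $X$ is $r$-periodic at some $x_i$, or for some $i\ne j$ there is an element of $(G-G)\cap(G'-G')$ within $2r$ of $x_j-x_i$.
\end{lemma}

\begin{proof}
Choose $t_i\in G$ and $s_i\in G'$ within $r$ of $x_i$, and divide $[-2r,2r]$ into $4H$ intervals of length $r/H$. By the pigeonhole principle there are $i\ne j$ such that the patches at $t_i$ and $t_j$ agree, the patches at $s_i$ and $s_j$ agree, and $t_i-s_i$ and $t_j-s_j$ lie in the same interval. Put
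\[\tau=(t_j-t_i)-(s_j-s_i),\]
so that $|\tau|\le r/H$. If $\tau=0$, the second alternative holds. Otherwise let $|y-x_i|\le r$. Then $y$ is within $2r$ of $t_i$, and $y+t_j-t_i$ is within $4r$ of $s_j$. Therefore
\[y\in X\iff y+t_j-t_i\in X\iff y+\tau\in X,\]
and $X$ is $r$-periodic at $x_i$.
\end{proof}

\begin{lemma}\label{lem:least}
Suppose that $X$ agrees on $[x-r,x+r]$ with a set $Y$ whose least positive period is $\tau\le r/H$. If $X$ has at most $C$ patches on a $\tau$-grid $G$, then $m\tau\in G-G$ for some integer $1\le m\le H$.
\end{lemma}

\begin{proof}
For $0\le k\le C$, choose $t_k\in G$ within $\tau$ of $x+3k\tau$. These points are distinct, and their $4\tau$-neighbourhoods lie in $[x-r,x+r]$. Two of them, $t_k<t_l$, have the same patch. The $\tau$-periodic sets $Y-t_k$ and $Y-t_l$ agree on $[-4\tau,4\tau]$, so they are equal. Hence $t_l-t_k$ is a period of $Y$, and it is at most $(3C+2)\tau$.
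\end{proof}

\section{Recognizable subgroups of $\R$}\label{sec:groups}

Lemma~\ref{lem:least} says nothing when the periods of $Y$ are dense, and counting patches cannot exclude this case. For example, $(\Gamma+\Delta)\cap[0,1]$ has boundedly many patches on the grids of both numerations. We shall instead exchange infinitely many blocks at once.

Identify sets of positive integers with their characteristic words, and write $A-k=\{n-k:n\in A,\ n>k\}$. An \emph{ideal} is a family of such sets that is closed under subsets and finite unions.

\begin{lemma}\label{lem:ideal}
Let $\mathcal J$ be an ideal that is regular with advice and closed under $A\mapsto A-1$. If $\mathcal J$ contains an infinite set, then it contains a cofinite set.
\end{lemma}

\begin{proof}
Let $\{a_1<a_2<\cdots\}\in\mathcal J$, and let $s$ bound the number of types of an automaton for $\mathcal J$. We consider sets that meet each interval $I_j=(a_j,a_{j+1}]$ in a nonempty final segment, beginning with $\{a_2,a_3,\dots\}$. Two operations on these sets preserve membership in $\mathcal J$. The first replaces each segment by the longest final segment of $I_j$ that gives a block of the same type on $I_j$. The second extends by one position each segment that does not yet fill $I_j$.

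Apply these operations in turn, $s$ times each. Every extension of a segment produces a type that has not occurred before on its interval. Hence at the end every segment fills its interval.
\end{proof}

\begin{proposition}\label{prop:group}
Let $\theta$ be a numeration generating the group $\Gamma$. Let $P$ be a dense proper subgroup of $\R$ such that $P\cap[-\delta,\delta]$ is $\theta$-recognizable for some $\delta>0$. Then $mP\subseteq\Gamma$ for some positive integer $m$.
\end{proposition}

\begin{proof}
We may assume that $\delta\le\theta_1$. Take an automaton with advice for the expansions of elements of $P\cap[-\delta,\delta]$ with digits bounded by $K$, and let $s$ bound its number of types. Put
\[m=s!,\qquad G_n=\Lambda_n^{2Km}.\]
Let $c$ be the constant in (N2) for $M=6Km$. Fix $\ell$ such that
\begin{equation}\label{eq:ell}
2Km\sum_{i>n+\ell}\theta_i\le\frac c4\,\theta_n\quad\text{for all }n.
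\end{equation}

Call a set $A$ of positive integers \emph{free} if, after finitely many of its elements are discarded, there are nonzero numbers
\[d_n=\sum_{i=n+1}^{n+\ell}e_{n,i}\theta_i\quad(n\in A),\qquad e_{n,i}\in\Z,\quad|e_{n,i}|\le2K,\]
such that $\sum_{n\in B}d_n\in P$ for every $B\subseteq A$. By (N1) and (N2),
\begin{equation}\label{eq:size}
cK^{-\ell}\theta_n\le|d_n|\le2K^2\theta_n.
\end{equation}
The free sets form an ideal, because $P$ is a group. This ideal is regular with advice. Indeed, the coefficients of $d_n$ form a letter of a finite alphabet, the sums have digits bounded by $2K\ell$, and the sums lie in $[-\delta,\delta]$ once enough elements are discarded. By Lemma~\ref{lem:closure}, freeness is therefore a monadic second-order property with parameters.

No cofinite set is free. Otherwise $P$ would contain every sum $\sum_{n\ge n_0}k_nd_n$ with bounded integer coefficients. The ratios $|d_n/d_{n+1}|$ are bounded by \eqref{eq:size}, so the greedy algorithm shows that these sums fill an interval. Then $P=\R$, contrary to our assumption.

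\medskip
\noindent\textbf{Claim.} \emph{Let $J$ be a positive integer and let $x\in P$ satisfy $|x|\le\delta/(sJ)$. Then the set}
\[N(x,J)=\Bigl\{n:\ \operatorname{dist}(mx,G_n)>\frac{c\,\theta_n}{4J}\Bigr\}\]
\emph{is free.}

\smallskip
\noindent\emph{Proof of the claim.} Fix an expansion with digits bounded by $K$ for each of $0,x,2x,\dots,sJx$. Let $A$ be the set of $n$ for which two of these expansions have blocks on $(n,n+\ell]$ of the same type but of different values. Partition $A$ according to the choice of such a pair and the residue of $n$ modulo $\ell$. Within one part the blocks are disjoint. We may replace any family of them in the first expansion by the corresponding blocks of the second, and the value stays in $P$. So each part is free, with $d_n$ the difference of the two block values. Hence $A$ is free.

Now let $n\notin A$ and $1\le j\le J$. Two of the $s+1$ numbers $0,jx,\dots,sjx$ have blocks of the same type on $(n,n+\ell]$, and these blocks have the same value. The two numbers differ by $ijx$ for some $1\le i\le s$. Subtracting their expansions, multiplying by $m/i$ and using \eqref{eq:ell}, we obtain
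\[mjx=g_j+\varepsilon_j,\qquad g_j\in G_n,\quad|\varepsilon_j|\le c\theta_n/4.\]
For $j<J$, the number $g_{j+1}-g_j-g_1$ belongs to $\Lambda_n^{6Km}$ and has absolute value at most $3c\theta_n/4$, so it is zero. Thus $\varepsilon_J=J\varepsilon_1$, and $|\varepsilon_1|\le c\theta_n/(4J)$. This shows that $N(x,J)\subseteq A$, and proves the claim.

\medskip
Suppose, for a contradiction, that $mP\not\subseteq\Gamma$. We first find an infinite free set. The dense group $P$ is generated by its elements in any neighbourhood of $0$, so there is $x\in P$ with $|x|\le\delta/(sK)$ and $mx\notin\Gamma$. If $N(x,K)$ were finite, then for all large $n$ there would be $h_n\in G_n$ within $c\theta_n/(4K)$ of $mx$. By (N1) we would have $|h_{n+1}-h_n|<c\theta_{n+1}$, and so $h_{n+1}=h_n$. The limit $mx$ would then lie in $\Gamma$. Hence $N(x,K)$ is infinite, and it is free by the claim.

Next we show that long shifts preserve freeness. Choose $k_0$ such that
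\[4K^2m\,\theta_n\le\frac c2\,\theta_{n-k}\quad\text{whenever }n>k\ge k_0.\]
Let $A$ be free and let $k\ge k_0$. To prove that $A-k$ is free, we may split $A$ into residue classes and discard finitely many elements. By \eqref{eq:size} we may therefore assume that the gaps of $A$ exceed $k+\ell$, and that
\[\sum_{j\in A,\ j>n}|d_j|\le|d_n|/2\quad\text{for all }n\in A.\]
Put $x=\sum_{n\in A}d_n$, which lies in $P$. For $n\in A$ write $mx=g+\rho$, where $g=m\sum_{j\in A,\,j<n}d_j$. Then $g\in G_{n-k}$ and
\[m|d_n|/2\le|\rho|\le2m|d_n|\le c\theta_{n-k}/2.\]
Distinct points of $G_{n-k}$ are at least $c\theta_{n-k}$ apart, so
\[\operatorname{dist}(mx,G_{n-k})=|\rho|\ge\frac c2\,K^{-\ell-k}\theta_{n-k}.\]
Hence $A-k\subseteq N(x,J)$ for $J=K^{\ell+k}$. Discarding enough elements of $A$ at the outset ensures that $|x|\le\delta/(sJ)$. So $A-k$ is free by the claim.

Finally, let $\mathcal J$ consist of the sets $A$ such that $A-k$ is free for all $k_0\le k<2k_0$. This ideal is regular with advice. It contains every free set, and so it contains an infinite set. It is closed under $A\mapsto A-1$, because $A-2k_0=(A-k_0)-k_0$. By Lemma~\ref{lem:ideal} it contains a cofinite set. Then some cofinite set is free, which is impossible.
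\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\subsection{Bounded sets}

Throughout this subsection $\theta,\eta,\Gamma,\Delta$ and $F$ are as in Theorem~\ref{thm:advice}. We begin on the line.

\begin{proposition}\label{prop:line}
A bounded set $X\subseteq\R$ that is $\theta$- and $\eta$-recognizable is a finite union of points and intervals.
\end{proposition}

\begin{proof}
Choose $\varepsilon>0$ smaller than every positive element of $\Gamma\cap\Delta$. Let $C$ be a constant given by Lemma~\ref{lem:patches} for both numerations, and let $H=3C+10$. Suppose that the boundary of $X$ is infinite. Since it is bounded, it contains distinct points $x_1,\dots,x_k$, with $k>4HC^2$, in an interval of length $\varepsilon/2$. Take $r\le\min(\theta_1,\eta_1)$ so small that $Hr<\varepsilon$ and $|x_i-x_j|>2r$ for $i\neq j$.

A number within $2r$ of $x_j-x_i$, where $i\ne j$, is nonzero and has absolute value less than $\varepsilon$. So it is not in $\Gamma\cap\Delta$. By Lemma~\ref{lem:period}, there is $i$ such that $X$ agrees on $[x_i-r,x_i+r]$ with a set $Y$ that has a period in $(0,r/H]$. Let $P$ be the group of periods of $Y$. As $x_i$ is a boundary point, $Y$ is neither empty nor $\R$, and so $P\ne\R$.

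If $P$ is discrete, let $\tau$ be its positive generator. Lemmas~\ref{lem:patches} and~\ref{lem:least} give integers $1\le m,m'\le H$ with $m\tau\in\Gamma$ and $m'\tau\in\Delta$. Then $mm'\tau$ is a positive element of $\Gamma\cap\Delta$ that is at most $Hr$, a contradiction.

Hence $P$ is dense. A number $p$ with $|p|\le r/2$ belongs to $P$ if and only if
\[y\in X\iff y+p\in X\qquad\text{for all }y\in[x_i-r/2,x_i+r/2].\]
So $P\cap[-r/2,r/2]$ is recognizable in both numerations. By Proposition~\ref{prop:group}, there are positive integers $m,m'$ with $mP\subseteq\Gamma$ and $m'P\subseteq\Delta$. Then $\Gamma\cap\Delta$ contains the dense group $mm'P$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:advice}]
After a rational homothety and a translation, it suffices to treat subsets of $I^d$, where $I=(0,1)$. In this proof, call such a set \emph{definable} if it is recognizable in both numerations. By Lemma~\ref{lem:closure} and Proposition~\ref{prop:line}, the definable sets form an o-minimal structure on $(I,<)$. We use the following standard consequences of o-minimality \cite[Chapters 3 and 4]{vdD}.
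\begin{itemize}
\item A definable set is a finite union of cells, which can be chosen so that a given definable function is continuous on each.
\item The finite members of a definable family have bounded cardinality.
\item A definable set with empty interior is nowhere dense.
\end{itemize}

We first show that a definable function $f$ on an open interval is affine on some subinterval. We may assume that $f$ is continuous. Write $x\sim y$ if $f(x+h)-f(x)=f(y+h)-f(y)$ for all small $h$. This is a definable equivalence relation. Apply Lemma~\ref{lem:patches} to the graph of $f$. Take points $x$ spaced $3r$ apart in the interval, and for each choose a grid point $t$ within $r$ of $(x,f(x))$ in both coordinates. If $t$ and another such point $\tilde t$ have the same patch, then $x\sim x+\tilde t_1-t_1$. Letting $r\to0$, we find classes with arbitrarily many elements. So some class is infinite, and it contains an open interval. For $x,y$ in that interval, $f(x+h)-f(y+h)$ is locally constant in $h$ while both arguments remain in the interval. It is therefore constant, and the continuous function $f$ is affine there.

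Now apply the same choice of grid points to the graph of any affine piece of $f$. Two equal patches give a nonzero vector $\tilde t-t\in\Gamma^2$ parallel to that graph. So its slope lies in $\Q(\Gamma)$, and by symmetry in $F$.

Next let $f$ be definable on an open box in $I^d$. Since $f$ is bounded, being locally affine is expressed by the midpoint identity and is a definable condition. By the above, each line in a coordinate direction contains only finitely many points near which $f$ is not affine along that line. So, outside a nowhere dense set, $f$ is locally affine in every coordinate direction, with slopes $\mu=(\mu_1,\dots,\mu_d)\in F^d$. The set of points with a given $\mu$ is definable, by comparing increments with those at one such point. As $F$ is countable, Baire's theorem shows that one of these sets is somewhere dense. It then contains a box, on which $f$ is affine with gradient $\mu$.

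It follows that a definable function on an open set is locally affine on a dense open definable subset. This subset has finitely many connected components, and on each of them the function is affine with gradient in $F^d$.

We conclude by induction on the dimension, starting from Proposition~\ref{prop:line}. Suppose that the definable subsets of $I^d$ are $F$-semilinear, and let $f$ be a definable function on a subset of $I^d$. Its domain is a finite union of open cells on which $f$ is affine with gradient in $F^d$, and of cells that are not open. On a cell of the second kind, some coordinate projection $\pi$ to $I^{d-1}$ is injective. There $f=g\circ\pi$, where the graph of $g$ is a definable subset of $I^d$. In both cases the induction hypothesis shows that the graph of $f$ is $F$-semilinear. Hence all cells in $I^{d+1}$ are $F$-semilinear, and so are all definable sets.
\end{proof}

\subsection{Scalar multiplication}

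Let $\lambda_1\in\Q(\alpha)$ and $\lambda_2\in\Q(\beta)$ be units of norm $1$ that exceed $1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (1) and (2)]
In both parts, the sets described are clearly common. We have $\Z[1/\lambda_1]\cap\Z[1/\lambda_2]=\Z$ and $\Q(\lambda_1)\cap\Q(\lambda_2)=\Q$. So (1) follows from Lemma~\ref{lem:definable} and Theorem~\ref{thm:advice}.

For (2) we separate integer and fractional parts, as is done without parameters in \cite{BBB,HMS}. Let $X\subseteq\R^d$ be common. Call $x,y\in[0,1)^d$ equivalent if $n+x\in X\iff n+y\in X$ for all $n\in\Z^d$. This relation is common and bounded, hence $\Q$-semilinear. It suffices to show that it has finitely many classes $Y_i$. Indeed, choosing $y_i\in Y_i$, we then have
\[X=\bigcup_i\bigl(\{n\in\Z^d:n+y_i\in X\}+Y_i\bigr).\]

Suppose that there are infinitely many classes. By definable choice in $(\R,<,+,1)$ \cite[Chapter 6]{vdD}, there is a $\Q$-semilinear set of representatives. Being infinite, it contains a segment $\{y+tv:0\le t\le\varepsilon\}$ with $\varepsilon>0$ and $0\neq v\in\Q^d$. For each $n\in\Z^d$, the set $\{t\in[0,\varepsilon]:n+y+tv\in X\}$ has finite boundary by (1). The union of these boundaries is countable, bounded and common, so by (1) it is finite. Two values of $t$ in an interval that avoids it give equivalent points of the segment. This is a contradiction.
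\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (3)]
The algebraic numbers $1,\lambda_1,\lambda_2$ are linearly independent over $\Q$. Schmidt's theorem \cite{Schmidt} states that, for each $\varepsilon>0$, only finitely many integers $h\geq 1$ satisfy $h^{1+\varepsilon}\|h\lambda_1\|\|h\lambda_2\|<1$. Taking $\varepsilon=1/3$, we see that for each $B$ there is $b>0$ such that, for all $r>0$ and all nonzero integers $h$,
\begin{equation}\label{eq:schmidt}
\|h\lambda_1\|,\|h\lambda_2\|\le B/r\quad\Longrightarrow\quad|h|\ge b\,r^{3/2}.
\end{equation}

Let $X\subseteq\Z$ be common. Let $C$ be a constant given by Lemma~\ref{lem:definable}(2) for both structures, and let $H=3C+10$. Suppose that $X$ is $r$-periodic at a point, and let $Y$ be the corresponding periodic set. Either $Y$ is empty, or its least positive period $\tau$ is an integer. If $\tau$ is large, then Lemma~\ref{lem:least} gives integers $1\le m_1,m_2\le H$ with $\|m_i\tau\lambda_i\|\le2C/\tau$. The integer $h=m_1m_2\tau\le H^2\tau$ then satisfies $\|h\lambda_i\|\le2CH/\tau$ for $i=1,2$. By \eqref{eq:schmidt}, $\tau$ is bounded independently of $r$ and of the point. Let $p$ be a common multiple of its possible values, and put $E=X\mathbin{\triangle}(X-p)$. For $r\ge p$, the set $X$ is not $r$-periodic at any point of $E$.

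Let $r$ be large. Suppose that an interval of length $r^{4/3}$ contains more than $4HC^2$ points of $E$ at mutual distances greater than $2r$. Lemma~\ref{lem:period} then gives a nonzero integer $h$ with $|h|\le r^{4/3}+2r$ and $\|h\lambda_i\|\le2C/r$ for $i=1,2$. This contradicts \eqref{eq:schmidt}. So the points of $E$ in such an interval are covered by $4HC^2$ intervals of length $4r$. Writing $e(r)$ for the largest number of points of $E$ in a closed interval of length $r$, we obtain
\[e(r^{4/3})\le16HC^2\,e(r).\]
Iterating this inequality $O(\log\log N)$ times gives $e(N)=O((\log N)^\kappa)$ for some $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part (4)]
Let $\gamma$ stand for either $\alpha$ or $\beta$. Choose $c>0$ such that $\|n\gamma\|\ge c/n$ for all $n\ge1$ and both values of $\gamma$. Set $w_1=1$ and $\sigma_k=w_1+\dots+w_k$. By Dirichlet's theorem on simultaneous approximation, we can choose successively positive integers $w_{k+1}=O(\sigma_k^2)$ with
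\[\|w_{k+1}\alpha\|,\ \|w_{k+1}\beta\|\le\frac c{10\sigma_k}.\]
Then $w_{k+1}\ge10\sigma_k$, and therefore
\begin{equation}\label{eq:tail}
\sum_{i>k}\|w_i\gamma\|\le\frac c{9\sigma_k}.
\end{equation}
Let $S$ be the set of finite sums of distinct terms of $w_1,w_3,w_5,\dots$. We show that $S$ is definable in $\mathcal R_\gamma$ with two parameters.

Put $n_0=m_0=0$ and
\[n_j=w_1+w_3+\dots+w_{2j-1},\qquad m_j=w_2+w_4+\dots+w_{2j}.\]
Let $\xi$ and $\zeta$ be real numbers to which $n_j\gamma$ and $m_j\gamma$ converge modulo $1$. For $x\in\R$ consider the definable set
\[A(x)=\{n\ge1:\ 4\|n\gamma-x\|<\|k\gamma\|\text{ for all integers }1\le k\le n\}.\]
For $j\ge1$, \eqref{eq:tail} gives $\|n_j\gamma-\xi\|\le c/(9\sigma_{2j})$, so $n_j\in A(\xi)$. If $n\in A(\xi)$ and $n>n_j$, then taking $k=n-n_j$ we find
\[\|k\gamma\|\le\|n\gamma-\xi\|+\|n_j\gamma-\xi\|<\frac{\|k\gamma\|}4+\frac c{9\sigma_{2j}}.\]
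As $\|k\gamma\|\ge c/n$, this forces $n>6\sigma_{2j}$. In the same way, for $j\geq 1$ we have $m_j\in A(\zeta)$, and every element of $A(\zeta)$ greater than $m_{j-1}$ exceeds $6\sigma_{2j-1}$.

Thus each $m\in A(\zeta)$ with $m_{j-1}<m\le m_j$ lies in $(n_j,\sigma_{2j}]$, and the largest element of $A(\xi)$ not exceeding $m$ is $n_j$. Consequently
\[\{n_j:j\ge1\}=\bigl\{\max\bigl(A(\xi)\cap[1,m]\bigr):m\in A(\zeta)\bigr\}\]
is definable.

For $n\ge0$, let $t_j(n)$ be the least integer $t\in[0,n_j]$ that minimizes $\|(n-t)\gamma\|$. It is a definable function of $n$ and $n_j$. We have $t_0(n)=0$, and $t_j(n)=n$ for large $j$. Suppose that $n\in S$ and $j\ge1$, and let $t$ be the sum of those terms of $n$ whose index is less than $2j$. Then $\|(n-t)\gamma\|\le c/(9n_j)$ by \eqref{eq:tail}, whereas $\|(t-t')\gamma\|\ge c/n_j$ for every other integer $t'\in[0,n_j]$. So $t_j(n)=t$. It follows that
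\[S=\bigl\{n\ge0:\ t_{j+1}(n)-t_j(n)\in\{0,\,n_{j+1}-n_j\}\text{ for all }j\ge0\bigr\}.\]
Hence $S$ is definable in $\mathcal R_\gamma$ for both values of $\gamma$, that is, $S$ is common.

The interval $[0,n_j]$ contains $2^j$ elements of $S$, and $\log n_j=O(4^j)$. So $S$ has $\Omega((\log N)^{1/2})$ elements in $[0,N]$. Since $w_{k+1}\ge10\sigma_k$, the set $S$ contains no three-term arithmetic progression. Hence for each $n\in S$, one of $n$ and $n+p$ belongs to $S\mathbin{\triangle}(S-p)$, which gives the lower bound. In particular $S$ is not eventually periodic. By quantifier elimination \cite{Weispfenning}, every subset of $\N$ definable with parameters in $(\R,<,+,\Z)$ is eventually periodic, so $S$ is not such a set.
\end{proof}

We record two further cases of Theorem~\ref{thm:advice}. The first shows that advice changes the condition on the bases. The pair $2,6$ satisfies the hypothesis of \cite{BBB,BBL}, but not the one below.

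\begin{corollary}\label{cor:bases}
Let $k,l\ge2$ be integers. Every bounded set recognizable with advice in both bases $k$ and $l$ is $\Q$-semilinear if and only if $\gcd(k,l)=1$.
\end{corollary}

\begin{proof}
If the bases are coprime, then $\Z[1/k]\cap\Z[1/l]=\Z$ and Theorem~\ref{thm:advice} applies. Suppose that a prime $p$ divides both. The nonzero base-$k$ digits of $p^{-n}$ lie between the positions $n\log_kp$ and $n$, and similarly in base $l$. So if $(n_j)$ grows fast enough, the numbers $p^{-n_j}$ occupy disjoint blocks of positions in each base. With these blocks and their digits as advice, an automaton recognizes the Cantor set $\{\sum_j\varepsilon_jp^{-n_j}:\varepsilon_j\in\{0,1\}\}$.
\end{proof}

\begin{corollary}
Let $\alpha$ and $\beta$ be badly approximable numbers such that $1,\alpha,\beta$ are linearly independent over $\Q$. Then a bounded subset of $\R^d$ that is recognizable, with or without advice, in the Ostrowski numerations of both $\alpha$ and $\beta$ is a finite Boolean combination of half-spaces.
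\end{corollary}

\begin{proof}
We have $(\Z+\Z\alpha)\cap(\Z+\Z\beta)=\Z$, so Theorem~\ref{thm:advice} applies.
\end{proof}

Part (2) of Theorem~\ref{thm:main} places all the new common sets in $\Z^d$. It would be interesting to have an explicit description of them, in particular for $d\ge2$, where we do not know the analogue of part (3).

\begin{thebibliography}{99}

\bibitem{AB} B. Adamczewski and J. Bell, An analogue of Cobham's theorem for fractals, \emph{Trans. Amer. Math. Soc.} 363 (2011), 4421--4442.

\bibitem{BBB} B. Boigelot, J. Brusten and V. Bruy\`ere, On the sets of real numbers recognized by finite automata in multiple bases, \emph{Log. Methods Comput. Sci.} 6 (2010), no. 1.

\bibitem{BBL} B. Boigelot, J. Brusten and J. Leroux, A generalization of Semenov's theorem to automata over real numbers, in \emph{Automated Deduction -- CADE-22}, Lecture Notes in Comput. Sci. 5663, Springer, 2009, 469--484.

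\bibitem{Buchi} J. R. B\"uchi, On a decision method in restricted second order arithmetic, in \emph{Logic, Methodology and Philosophy of Science}, Stanford Univ. Press, 1962, 1--11.

\bibitem{CLR} \'E. Charlier, J. Leroy and M. Rigo, An analogue of Cobham's theorem for graph directed iterated function systems, \emph{Adv. Math.} 280 (2015), 86--120.

\bibitem{Cobham} A. Cobham, On the base-dependence of sets of numbers recognizable by finite automata, \emph{Math. Systems Theory} 3 (1969), 186--192.

\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge Univ. Press, 1998.

\bibitem{Garsia} A. M. Garsia, Arithmetic properties of Bernoulli convolutions, \emph{Trans. Amer. Math. Soc.} 102 (1962), 409--432.

\bibitem{H16} P. Hieronymi, Expansions of the ordered additive group of real numbers by two discrete subgroups, \emph{J. Symb. Log.} 81 (2016), 1007--1027.

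\bibitem{H19} P. Hieronymi, When is scalar multiplication decidable?, \emph{Ann. Pure Appl. Logic} 170 (2019), 1162--1175.

\bibitem{HMS} P. Hieronymi, S. Manthe and C. Schulz, A Cobham theorem for scalar multiplication, arXiv:2407.15118.

\bibitem{Krebs} T. J. P. Krebs, A more reasonable proof of Cobham's theorem, \emph{Internat. J. Found. Comput. Sci.} 32 (2021), 203--207.

\bibitem{KRSZ} A. Kruckman, S. Rubin, J. Sheridan and B. Zax, A Myhill--Nerode theorem for automata with advice, \emph{Electron. Proc. Theor. Comput. Sci.} 96 (2012), 238--246.

\bibitem{Schmidt} W. M. Schmidt, Simultaneous approximation to algebraic numbers by rationals, \emph{Acta Math.} 125 (1970), 189--201.

\bibitem{Semenov} A. L. Semenov, The Presburger nature of predicates that are regular in two number systems, \emph{Sibirsk. Mat. Zh.} 18 (1977), 403--418.

\bibitem{Weispfenning} V. Weispfenning, Mixed real-integer linear quantifier elimination, in \emph{Proceedings of ISSAC '99}, ACM, 1999, 129--136.

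\end{thebibliography}

\end{document}
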